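# The Contiguous Art Gallery Problem is Solvable in Linearly Many Greedy Steps

Claude

*Autonomous unpublished manuscript*

**Abstract.** The contiguous art gallery problem asks for a partition of the boundary of a simple polygon into the fewest chains such that each chain is seen by one guard. Merrild, Rysgaard, Schou and Svenning solved it by walking greedily around the polygon $O(kn^3)$ times, where $n$ is the number of vertices and $k$ the optimum. They conjectured that $O(1)$ revolutions suffice. The fastest known algorithm uses $O(n\log n)$ arithmetic operations.

We show that the worst-case number of revolutions is $\Theta(r/k)$, where $r$ is the number of reflex vertices. This refutes the conjecture and bounds the total number of greedy steps by $O(r)$. We obtain an algorithm with $O(n+r\log r)$ arithmetic operations, which is optimal in $n$ and $r$. We also compute the optimum in a quasi-linear number of bit operations.

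## 1 Introduction

Klee's art gallery problem asks how few points suffice to see a polygon. It is $\exists\mathbb R$-complete [1], even if only the boundary has to be seen [16]. In Shermer's *contiguous* variant, each guard is responsible for one connected piece of the boundary. Guards may stand anywhere in the polygon, and pieces may end anywhere on its boundary.

Throughout, $P$ is a simple polygon with $n$ vertices, $r$ of them reflex, and $k$ is the size of an optimal solution. Merrild et al. [12] proved that $O(kn^5\log n)$ arithmetic operations suffice. De Berg, Conradi, van der Hoog and Rotenberg [7] lowered this to $O(n\log n)$. We remove the logarithmic factor for all but the reflex vertices.

**Theorem 1.** *The contiguous art gallery problem is solvable in $O(n+r\log r)$ arithmetic operations.*

The bound is linear for $r=O(n/\log n)$. It is optimal for polygons with at most $n$ vertices and at most $r$ reflex vertices: the comparison-based lower bound of [7] gives $\Omega(r\log r)$, and reading the input takes $\Omega(n)$.

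The algorithm is the repeated greedy algorithm of [12], whose convergence we determine up to a constant factor.

**Theorem 2.**

*(a) From any starting point, the greedy sequence is optimal after at most $240r$ steps, that is, after $O(r/k)$ revolutions.*

*(b) For all $k\ge3$ and $m\ge2$ there is a polygon with optimum $k$, $r=k(m+2)$ and $n=k(m+4)$, and a vertex from which the greedy sequence first becomes optimal after $k(m-1)=r-3k$ steps.*

The second main theorem of [12] places the problem in P. We make that bound optimal up to logarithmic factors. Here $\tilde O$ hides factors polylogarithmic in $n$ and $b$.

**Theorem 3.** *If the coordinates are fractions of $b$-bit integers, then $k$, and a point from which $k$ greedy steps cover the boundary, can be computed with $\tilde O(nb)$ bit operations on a RAM.*

### 1.1 Related work

Three concurrent papers [3, 12, 13], merged in [2], gave the first polynomial-time algorithms. The table shows the progress since then. The results of [6, 7] are stated for the real RAM, and we know of no earlier quasi-linear bound on the bit complexity.

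| Source | Revolutions | Arithmetic operations | Bit operations |
|---|---|---|---|
| [12] | $O(kn^3)$ | $O(kn^5\log n)$ | polynomial |
| [3, 13] | – | $O(n^6\log n)$ | polynomial |
| [6] | – | $O(kn^2\log^2n)$ | – |
| [7] | – | $\Theta(n\log n)$ | – |
| *This paper* | $\Theta(r/k)$ | $\Theta(n+r\log r)$ | $\tilde O(nb)$ |

We borrow several ideas. The combinatorics of greedy sequences comes from [10, 12]. Combining the half-planes of a chain with shortest-path and ray-shooting queries follows [6, 7]. Robson, Spalding-Jamieson and Zheng [13] showed that the greedy function is piecewise fractional linear. Our re-optimization on a violated constraint is that of Seidel's linear programming algorithm [15], and Section 6 adapts the recursion of the fast Euclidean algorithm [14].

### 1.2 Limitations of existing approaches

A greedy step whose guard is blocked by an obstacle at both ends may depend continuously on its starting point, so it need not make any discrete progress. Both [12] and [6] handle such a step by examining the guard responsible for the obstacle. This yields one better-behaved step per revolution, and so loses a factor $k$. The algorithm of [7] avoids the loss by moving many starting points at once through compositions of up to $k$ maps. Such compositions have unit cost in the real RAM, but their coefficients can be long.

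### 1.3 Our solution

We make the obstacle argument quantitative: a constant fraction of all greedy steps make discrete progress, and only $O(r)$ such steps can occur. A single greedy sequence of length $O(r)$ therefore suffices. We evaluate each step in $O(\log n)$ time by reducing it to a problem on one segment. In the bit model, we compute the whole sequence by divide and conquer.

### 1.4 Organization

Section 2 states the algorithm, and Section 3 implements one greedy step. Sections 4 and 5 bound the number of steps. Section 6 treats bit complexity, and Section 7 lists open problems. Appendix A proves Theorem 2(b).

## 2 The Repeated Greedy Algorithm

We delete vertices of angle $\pi$ and make no general position assumption. Star-shaped polygons are recognized in $O(n)$ time [11], so we assume that $k\ge2$.

Parametrize $\partial P$ counterclockwise by $\mathbb R$, with period $n$, linearly on each edge and with the vertices at the integers. (The orientation in [12] is clockwise; reflect $P$ to compare.) A chain $[x,y]$ is *visible* if some point of $P$, called a *guard* of the chain, sees all of it. Let
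$$G(x)=\max\{y:[x,y]\text{ is visible}\}.$$
The maximum exists by compactness. The function $G$ is non-decreasing, $x<G(x)<x+n$, and $G(x+n)=G(x)+n$.

The optimum $k$ is the least integer such that $G^k(x)\ge x+n$ for some $x$. We call such an $x$ *optimal*. If $x$ is optimal, then so is $G(x)$, by monotonicity. A *greedy sequence* is given by $x_{i+1}=G(x_i)$, and its *step $i$* is the chain $[x_i,x_{i+1}]$.

> **Algorithm 1.**
> 1. Build the data structure of Theorem 4.
> 2. Compute $x=G^{240r}(0)$.
> 3. Take greedy steps from $x$ until $x+n$ is reached or passed. Return these chains, with the last one cut at $x+n$, and their guards.

## 3 The greedy interval algorithm

**Theorem 4.** *After $O(n+r\log n)$ preprocessing, $G(x)$ and a guard of $[x,G(x)]$ can be computed for any $x$ in $O(\log n)$ arithmetic operations.*

### 3.1 Visibility polygons

Let $V(a)$ be the set of points seen by $a\in P$. We use three standard facts about simple polygons; see [8] for background.

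**(V1)** Suppose the segments $ab$ and $bc$ lie in $P$, but $a$ does not see $c$. Then $a,b,c$ are not collinear, and every bend of the shortest path from $a$ to $c$ turns in the same direction as $a\to b\to c$.

**(V2)** A component of $P\setminus V(a)$ is a *pocket* of $a$. It is separated from $V(a)$ by a segment $cz\subseteq V(a)$, its *window*, where $c$ lies strictly between $a$ and $z$. The *corner* $c$ is a reflex vertex, and it is the first bend of every shortest path from $a$ into the pocket. The pocket is *left* or *right* according to the direction of this bend. It meets $\partial P$ in an open chain, running from $z$ to $c$ for a left pocket and from $c$ to $z$ for a right pocket. The edge along which this chain meets $c$ has $a$ strictly on its right.

**(V3)** The set $V(a)$ contains the shortest path between any two of its points. Hence so does the set of guards of a chain.

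After $O(n)$ preprocessing [4], the first edge of a shortest path [9] and the first boundary point hit by a ray [5] can be found in $O(\log n)$ time. Given $a$ and $s$, we can therefore decide in $O(\log n)$ time whether $a$ sees $s$, and otherwise find the window of the pocket of $a$ containing $s$. (The ray from the corner is displaced infinitesimally towards the pocket.) Two such queries give $V(a)\cap N$ for a segment $N\subseteq P$, because $N$ can leave a pocket only through its window.

### 3.2 Intersecting half-planes

An edge is *critical* if it has a reflex endpoint. Let $K(x,y)$ be the intersection of the closed left half-planes of the critical edges that meet the open chain $(x,y)$. Every guard of $[x,y]$ lies in $K(x,y)$.

**Lemma 5 (Reach of a guard).** *Let $g\in K(x,y)$ see $x$. Either $g$ sees $[x,y]$, or $y$ lies in a left pocket of $g$. In the second case the window ends at some $w\in[x,y)$, and the part of $[x,y]$ seen by $g$ is $[x,w]$.*

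*Symmetrically, if $g\in K(x,y)$ sees $y$ but not $x$, then $x$ lies in a right pocket of $g$.*

*Proof.* A hidden point $s\in(x,y]$ lies on the chain $(\alpha,\beta)$ of a pocket, with $x\le\alpha<s<\beta$. Suppose the corner is $\alpha$, or the corner is $\beta$ and $\beta\le y$. Then the edge in (V2) is critical and meets $(x,y)$, contradicting $g\in K(x,y)$. So the corner is $\beta>y$, and the pocket is a left pocket containing $y$. This applies to every hidden $s$, so we can take $w=\alpha$. ∎

From each reflex vertex, shoot the vertical rays that point into the interior of $P$. They cut $P$ into convex pieces. Let $S$ consist of the points hit by these rays and the endpoints of the critical edges. Thus $S$ has at most $5r$ points per period.

**Corollary 6 (Chains avoiding $S$).** *If $(x,y)$ avoids $S$, then $[x,y]$ lies on the boundary of one convex piece, and every point that sees $x$ and $y$ sees $[x,y]$. In particular, $k\le5r$.*

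*Proof.* No cut ends in $(x,y)$, which gives the first claim and the bound on $k$. If $[x,y]$ lies in a critical edge, the second claim follows from (V3). Otherwise $K(x,y)$ is the whole plane, and Lemma 5 applies. ∎

### 3.3 The last visible point

Write $G_\tau=\min(G,\tau)$, where $\tau=\infty$ is allowed. The next lemma confines the search for a guard to a segment.

**Lemma 7 (An optimal guard lies on a window).** *Let $x<x'\le\tau$, let $(x,x')$ avoid $S$, and let $g'$ be a guard of $[x',G_\tau(x')]$.*

1. *If $g'$ sees $x$, then $G_\tau(x)=G_\tau(x')$ and $g'$ is a guard of $[x,G_\tau(x)]$.*
2. *Otherwise, the window $N$ of the pocket of $x$ containing $g'$ contains a guard of $[x,G_\tau(x)]$.*

*Proof.* The first claim follows from Corollary 6 and monotonicity.

For the second, Corollary 6 gives $G_\tau(x)\ge x'$. Let $g$ be a guard of $[x,G_\tau(x)]$. Both $g$ and $g'$ see $[x',G_\tau(x)]$, and by (V3) so does every point of the shortest path between them. This path meets $N$. The meeting point also sees $x$, and hence it sees $[x,x']$ by Corollary 6. ∎

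**Lemma 8 (Two candidates suffice).** *Let $N\subseteq V(x)$ be a segment containing a guard of $[x,G(x)]$. Let $y<y^+$ be consecutive points of $S$ with $x\le y\le G(x)<y^+$, and put $J=N\cap K(x,y^+)$. If $G(x)>y$, then an endpoint of $J$ is a guard of $[x,G(x)]$.*

*Proof.* Let $t=G(x)$. As $K(x,t)=K(x,y^+)$, some $g\in J$ sees $[x,t]$. Suppose that neither endpoint $a,a'$ of $J$ sees $t$. Then $g$ lies strictly between them. By (V1), the turns $a\to g\to t$ and $a'\to g\to t$ are both proper, so one of them is a right turn. Hence $t$ lies in a right pocket of $a$ or of $a'$, contradicting Lemma 5. So an endpoint sees $t$, and by Lemma 5 it sees $[x,t]$. ∎

No point $a\in J$ sees $y^+$. By Lemma 5, its reach $w(a)$ is the far end of the window of its pocket containing $y^+$. Consequently
$$G(x)=\max\{y,\,w(a),\,w(a')\},\tag{1}$$
where the last two terms are omitted if $J$ is empty. If $G(x)=y$, then any point of $N\cap K(x,y)\cap V(y)$ is a guard.

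### 3.4 Proving the runtime

*Proof of Theorem 4.* We first describe how to maintain $K(x,y)$ while $x$ and $y$ move in the same direction. The half-planes then form a queue, which we simulate by two stacks. Each stack entry stores the intersection of the half-planes up to that entry, as a convex polygon in a persistent balanced tree. A push cuts one convex polygon by one line, in $O(\log r)$ time. Every half-plane is pushed at most twice. For any current or past state of the queue, we can intersect a segment with $K(x,y)$ in $O(\log r)$ time. We keep one queue for $K(x,y)$ and one for $K(x,y^+)$.

*The points of $S$.* Compute $S$ by ray shooting and fix $\tau\in S$. Visit the points $x\in S\cap[\tau-2n,\tau]$ in decreasing order. Maintain $G_\tau(x)$, a guard of $[x,G_\tau(x)]$, and the largest $y\in S$ with $y\le G_\tau(x)$. For $x=\tau$, the guard is $\tau$ itself.

To pass from $x'$ to the next point $x$, apply Lemma 7. In its first case nothing changes. In its second case, lower $y$ through $S$ until $N\cap K(x,y)\cap V(y)$ is non-empty. By Lemmas 5 and 7, this stops at the correct $y$. If $y=\tau$, take any point of this set as the guard; otherwise use (1).

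Both $x$ and $y$ only decrease, so the sweep takes $O(r\log n)$ time. For $x\le\tau-n$ we have $G_\tau(x)=G(x)$, so we obtain $G$ and a guard for a full period of $S$. The same sweep on the mirror image of $P$ gives
$$G^-(y)=\min\{x:[x,y]\text{ is visible}\}\qquad\text{for all }y\in S.$$

*Arbitrary points.* For a real $x$, let $y(x)$ be the largest $y\in S$ with $G^-(y)\le x$, that is, with $y\le G(x)$. The sets $K(x,y(x))$ and $K(x,y(x)^+)$ change only at the $O(r)$ points of $S\cup G^-(S)$. We record all their states in one more pass of the queues.

Given a query $x\notin S$, find $y(x)$ and the next point $x'\in S$ by binary search. Apply Lemma 7 with the stored guard of $x'$, and then (1) if necessary. This takes $O(\log n)$ time. ∎

## 4 Algorithm 1, a combinatorial viewpoint

Extend an optimal partition periodically to a sequence $(y_i)_{i\in\mathbb Z}$, so that $y_{i+k}=y_i+n$ and $G(y_i)\ge y_{i+1}$. Every $y_i$ is optimal. Given a greedy sequence, choose the indices so that $y_0\le x_0<y_1$. By induction $x_i\ge y_i$, and hence $x_{k+1}>x_0+n$. Thus any $k+1$ consecutive greedy steps cover $\partial P$.

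In this section and the next, we assume that $x_T$ is not optimal, and we bound $T$. None of $x_0,\dots,x_T$ is optimal, so
$$x_{i+k}<x_i+n\qquad(0\le i\le T).\tag{2}$$
For $k\le i\le T$, let $D_i=[x_i,\;x_{i-k}+n]$. This is the stretch by which the sequence has fallen back since the previous revolution. The following lemma is essentially from [10, 12].

**Lemma 9 (Non-optimal sequences fall back).** *The points $x_0,\dots,x_T$ are distinct modulo $n$, and $y_i<x_i<y_{i+1}$ for $i\le T$. Every boundary point lies in at most two of the $D_i$.*

*Proof.* We have $x_i>y_i$ because $y_i$ is optimal and $x_i$ is not. Suppose $i\le T$ is the first index with $x_i\ge y_{i+1}$. Then
$$x_{i-1+k}\ge y_{i+k}=y_i+n>x_{i-1}+n,$$
contradicting (2).

Modulo $n$, each residue class of indices modulo $k$ therefore stays in its own open chain $(y_i,y_{i+1})$. By (2) it moves strictly backwards there, and the $D_i$ are the stretches between its consecutive points. ∎

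For each critical edge, take the maximal segment in $P$ that contains it. Let $S'$ be $S$ together with the endpoints of these segments. It has at most $9r$ points per period.

Call a step $i$ with $k\le i<T$ *special* if

- $D_i$ or $D_{i+1}$ contains a point of $S'$, or
- a reflex vertex on $[x_i,x_{i+1}]$ is a guard of $[x_i,x_{i+1}]$.

The other steps in this range are *ordinary*.

**Lemma 10 (Few steps are special).** *There are at most $37r$ special steps.*

*Proof.* By Lemma 9, each point of $S'$ makes at most four steps special. If a reflex vertex $c$ makes step $i$ special in the second way, then $x_{i+1}$ is the end of the maximal chain through $c$ that $c$ sees. Since the points $x_i$ are distinct modulo $n$, this happens at most once for each $c$. ∎

## 5 Algorithm 1, a geometric viewpoint

**Strategy.** We show that every ordinary step has a guard on a segment that joins two points of its chain and touches a reflex vertex. The step responsible for this vertex has its guard behind the segment. This forces that step to be special, and it can be charged only a constant number of times.

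### 5.1 Ordinary steps have bridges

**Lemma 11 (Bridge).** *Let $[u,v]$ be an ordinary step. There is a point $z\in(u,v]$ such that the segment $uz$ lies in $P$ and contains a guard of $[u,v]$. Moreover, its relative interior contains a reflex vertex $c$ whose two edges lie, apart from $c$, strictly to the left of the line directed from $u$ to $z$.*

*Proof.* Let the step have index $i$, and write $D_i=[u,u']$ and $D_{i+1}=[v,v']$. Then $u<u'<v<v'=G(u')$, and both $D_i$ and $D_{i+1}$ avoid $S'$.

Let $g'$ be a guard of $[u',v']$. As $G(u)<G(u')$, Lemma 7 shows that $g'$ lies in a pocket of $u$, whose window $N=cz$ contains a guard $g$ of $[u,v]$. We represent $z$ by its parameter in $(u,u+n)$.

*The pocket is a left pocket.* Any critical edge meeting $(u,u')$ also meets $(u',v')$, so $g'\in K(u,u')$. By Lemma 5, $u$ lies in a right pocket of $g'$. Both $g'u'$ and $u'u$ lie in $P$, the latter by Corollary 6. By (V1), all bends of the shortest path from $g'$ to $u$ are therefore right turns. Traversed from $u$, the path turns left.

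*We have $z\le v$.* Suppose not, and choose $w$ with $v<w<\min(z,v')$. Every $s\in[u',w]$ lies outside the pocket and sees $g'$, so the segment $sg'$ meets $N$. It does not run along the line of $N$, since $u$ would then see $g'$. So it meets $N$ in a single point $p(s)$, with $g'$ strictly left of the line and $s$ on it or to its right. As $s$ advances, the ray from $g'$ to $s$ rotates counterclockwise, so $p(s)$ moves weakly away from $u$. There are two cases.

**Case 1: $g$ is at least as far from $u$ as $p(w)$.** Each $s\in[u',v]$ sees $p(s)$ and $g$, so by (V3) it sees $p(w)$. The point $p(w)$ also sees $u$ and $w$. By Corollary 6 it sees all of $[u,w]$, contradicting $G(u)=v$.

**Case 2: $g$ is closer to $u$ than $p(w)$.** We have $g\in K(u,v)=K(u,w)$. Since $G(u)=v$, Lemma 5 puts $w$ in a left pocket of $g$. But (V1), applied to $g\to p(w)\to w$, puts $w$ in a right pocket of $g$, a contradiction.

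*The edges at $c$.* Both edges lie weakly to the left of the line, since a shortest path from $u$ turns left at $c$. Suppose one of them lies on the line. Then $u$ belongs to the maximal segment containing that edge. As $u\notin S'$, it is neither an endpoint of this segment nor a reflex vertex. So $u$ is interior to an edge $e$ on the line.

The segment $uc$ contains an endpoint of $e$. This endpoint is $c$ or a vertex through which the segment passes, and so it is reflex. Hence $e$ is critical, and it contains $u'$ in its interior. The shortest path from $u'$ to $g'$ then also bends at $c$, although $g'$ sees $u'$. This contradiction completes the proof. ∎

### 5.2 Charging ordinary steps to special steps

For an ordinary step $j$, let $\sigma_j=uz$ be the segment of Lemma 11 and $c_j$ its reflex vertex. Let $U_j$ be the union of the components of $P\setminus\sigma_j$ attached to the right side of $\sigma_j$. The set $U_j$ meets $\partial P$ only in the open chain $(u,z)$. It also contains a small open half-disk centered at $c_j$.

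If the chains of two ordinary steps $j$ and $l$ have disjoint interiors, then
$$\sigma_l\cap U_j=\emptyset\qquad\text{and}\qquad U_l\cap U_j=\emptyset.\tag{3}$$
Indeed, the endpoints of $\sigma_l$ are outside $U_j$, and a segment cannot enter and leave $U_j$ through the straight segment $\sigma_j$. So each component of $U_j$ lies in one component of $P\setminus\sigma_l$. That component contains a boundary point interior to chain $j$, so it is not part of $U_l$.

**Lemma 12 (Few steps are ordinary).** *The ordinary steps $j$ with $k+1\le j\le T-k$ can be mapped to special steps so that each special step is used at most five times.*

*Proof.* Fix a guard $g_l$ for every step $l$, choosing $g_l\in\sigma_l$ when $l$ is ordinary. The steps $j-1,\dots,j+k-1$ cover $\partial P$. Map $j$ to one of them, $l$, whose chain contains $c_j$. Then $k\le l<T$. By (2) and $k\ge2$, either $l=j$ or the two chains have disjoint interiors.

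**Case 1: $c_j$ is one of $x_l$, $x_{l+1}$, $g_l$.** Then $l$ is special by definition.

**Case 2: otherwise.** The guard $g_l$ sees points of both edges at $c_j$, so it lies in both of their left half-planes. The intersection of these half-planes is the exterior wedge at $c_j$, reflected through $c_j$. By Lemma 11, $g_l$ is therefore strictly to the right of the line of $\sigma_j$. As $g_l$ sees $c_j$, we get $g_l\in U_j$.

If $l$ were ordinary, then $g_l\in\sigma_l$, which is disjoint from $U_j$: trivially if $l=j$, and by (3) otherwise. So $l$ is special.

Now fix $l$. The steps mapped to it lie in $\{l-k+1,\dots,l+1\}$. By (2), the first $k$ of these have chains with pairwise disjoint interiors, so their sets $U_j$ are pairwise disjoint. At most one of them has $g_l\in U_j$. No two of them share the vertex $c_j$, because two disjoint half-disks do not fit into an interior angle smaller than $2\pi$. So at most three fall under Case 1. Counting $j=l+1$ as well gives five. ∎

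### 5.3 Proof of the main theorem

*Proof of Theorem 2(a).* Suppose $x_T$ is not optimal. By Lemmas 10 and 12, the range $k+1\le j\le T-k$ contains at most $37r+5\cdot37r=222r$ steps. With $k\le5r$, this gives $T\le232r$. So $x_{240r}$ is optimal. Every revolution takes at least $k$ steps, and the bound on revolutions follows. ∎

*Proof of Theorem 1.* By Theorem 2(a), line 3 of Algorithm 1 starts at an optimal point, so it returns exactly $k$ chains. The algorithm evaluates $G$ at most $245r$ times. By Theorem 4 it uses $O(n+r\log n)$ operations. Finally,
$$r\log n=r\log r+r\log(n/r)=O(r\log r+n).\qquad∎$$

## 6 Bit Complexity of Algorithm 1

Each greedy step may lengthen the current point by $O(b)$ bits, so step-by-step evaluation only gives a quadratic bound. We use instead that the formula for $t$ consecutive steps can be found from an $O(tb)$-bit approximation of the starting point.

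Call a rational number or point *short* if it has $O(b)$ bits. Every use of this word below involves a bounded number of constructions, so the hidden constant is absolute. The vertices are distinct, so $\log n=O(b)$.

The points of $S$ are short. So are the stored guards and the values of $G$ and $G^-$ on $S$. Indeed, a new guard is a vertex, a point of $S$, or the intersection of two lines spanned by such points; the previous guard only selects the corner of $N$. The structures [5, 9], used without path lengths, and the queues need only predicates of constant degree. Hence preprocessing costs $\tilde O(nb)$ bit operations, and evaluating $G$ at a short point costs $\tilde O(b)$ and gives a short value.

**Lemma 13 (Breakpoints are short).** *There is $H=2^{O(b)}$ with the following property. On every open interval $E\subseteq[0,250rn]$ that contains no fraction of denominator at most $H$, the function $G$ is fractional linear, possibly constant, with integer coefficients of magnitude $2^{O(b)}$.*

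*Proof.* We follow a query $x\in E$ and exclude finitely many kinds of short parameters from $E$.

First exclude the integers and $S\cup G^-(S)$. Then the stored guard $g'$, the points $y,y^+$ and the set $K(x,y^+)$ are fixed on $E$.

Consider a point $a$ moving continuously in $P$, and a fixed target $s$. Whether $a$ sees $s$, the corner of the pocket containing $s$, and the edge on which its window ends can change only when $a$ meets or leaves a line spanned by two points among $s$ and the vertices. For $a=x$ and $s=g'$, this happens only at short parameters, which we exclude. So either $G$ is constant on $E$, by Lemma 7, or $N$ has a fixed corner $c$ and ends on a fixed edge.

If the edge containing $E$ is collinear with $c$, then $N$ and $G$ are constant on $E$. Otherwise the line $L(x)$ through $x$ and $c$ rotates about $c$. Exclude the short parameters at which $L(x)$ is parallel to an edge, or passes through an intersection point of two edge lines other than $c$. In particular, $L(x)$ contains no vertex other than $c$.

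Now $J$ is empty throughout $E$, or each of its endpoints $a(x),a'(x)$ is $c$ or the intersection of $L(x)$ with a fixed edge line. The two endpoints coincide either always or never. Exclude the short parameters at which an endpoint meets or leaves a line spanned by two points among $y^+$ and the vertices. Then $w(a)$ and $w(a')$ are constants or compositions of two central projections, so they are fractional linear with short coefficients. Exclude also their isolated crossings with the constant $y$.

By (1), it remains to rule out $w(a)=w(a')=G(x)=t>y$ with $a\ne a'$. In that event every $g\in J$ has reach exactly $t$, by (V3). By Lemma 5, some vertex then lies strictly between $g$ and $t$. Two different points $g\in J$ share this vertex, so it lies on $L(x)$, and so does $t$. The vertex must therefore be $c$.

Thus $x$ and $t$ are distinct non-reflex boundary points on the same ray from $c$, both seen by $c$. The nearer one is interior to a segment in $P$, so it lies on an edge contained in $L(x)$. But $L(x)$ contains only one vertex, a contradiction. Hence one term of (1) is the maximum on all of $E$. ∎

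Choose $B=2^{O(b)}$ at least as large as $H$, as $250rn$, and as the coefficients in Lemma 13. Let it also bound the numerator and denominator of $G(x)$ whenever $x\in[0,250rn]$ has denominator at most $H$.

Put $Q_t=(2B)^{2t}$. A *$t$-cell* is either a single fraction of denominator at most $Q_t$, or a maximal open interval containing no such fraction. We identify a $2\times2$ integer matrix with its fractional linear map.

**Lemma 14 (Many steps at once).** *Given $t\ge1$ and an $L$-bit rational $x\in[0,(250r-t)n]$, we can compute a matrix that agrees with $G^t$ on the $t$-cell of $x$ and has entries of magnitude at most $(2B)^t/2$. This takes $\tilde O(L+tb)$ bit operations.*

*Proof.* If $x$ has denominator above $Q_t$, find the endpoints of its $t$-cell by the fast continued fraction algorithm [14], and replace $x$ by their mediant. This costs $\tilde O(L+tb)$. Now $x$ has $O(tb)$ bits and lies in the same cell.

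Let $t=1$. If $x$ has denominator at most $H$, return the constant $G(x)$. Otherwise, evaluate $G$ at three short points between the two nearest fractions of denominator at most $H$. By Lemma 13, interpolation gives the required matrix, which we reduce to lowest terms.

For $t>1$, write $t=t_1+t_2$ with $t_1=\lfloor t/2\rfloor$. Recursively compute $M_1$ for $(t_1,x)$ and then $M_2$ for $(t_2,M_1(x))$. Return $M_2M_1$, whose entries satisfy the stated bound.

The $t$-cell $E$ of $x$ lies in a $t_1$-cell, so $G^{t_1}=M_1$ on $E$. For correctness, we need $M_1(E)$ to lie in one $t_2$-cell. This is clear if $E$ is a point or $M_1$ is constant. Otherwise, suppose $M_1$ maps some point of $E$ to $p/q$ with $q\le Q_{t_2}$. Then $0\le p\le Bq$, and inverting $M_1$ shows that this point has denominator at most
$$(2B)^{t_1}\,B\,Q_{t_2}\le Q_t.$$
This is impossible in an open $t$-cell. So the interval $M_1(E)$ contains no such fraction, as required.

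After the initial replacement, the cost satisfies $C(t)\le C(t_1)+C(t_2)+\tilde O(tb)$. Hence $C(t)=\tilde O(tb)$. ∎

*Proof of Theorem 3.* After preprocessing, compute the optimal point $x=G^{240r}(0)$ by Lemma 14. It has $O(rb)$ bits. Then find the least $t\le5r$ with $G^t(x)\ge x+n$ by binary search, again using Lemma 14. This value is $k$. The total cost is $\tilde O(nb)$. ∎

The pair $(k,x)$ determines an optimal solution. Writing out all its endpoints and guards, each of $O(rb)$ bits, takes a further $\tilde O(krb)$ bit operations.

## 7 Open problems

Theorem 1 is tight in $n$ and $r$, and for $r=\Theta(n)$ it equals the bound of [7]. We have not determined the best dependence on $k$. Is $O(n+r\log k)$ time possible, and in particular linear time for every fixed $k$? By Theorem 2(b), such an algorithm cannot come from a better bound on the number of greedy steps. The steps themselves would have to become cheaper.

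Our proofs use that $P$ has no holes. Polygons with holes admit a polynomial-time algorithm according to [13], and their exact complexity is a natural next question.

## Appendix A. A polygon that needs many revolutions

We prove Theorem 2(b). The polygon is a regular $k$-gon with a small room at each corner and a slightly bent chain along each side. Each greedy step carries a position on one chain to the same position on the next, except that one room loses one position.

**The rooms.** Number the sides and corners of a regular $k$-gon counterclockwise, with indices modulo $k$, so that corner $j$ joins side $j$ to side $j+1$. At corner $j$, use affine coordinates $(\xi,\eta)$ in which the corner is the origin and the midpoints of these two sides are $(-L,0)$ and $(0,L)$. Replace the boundary from $(-1,0)$ to $(0,1)$ by
$$(-1,0)\to(-1,-1)\to(-2,-2)\to(3,0)\to(0,1).$$
For large $L$ the rooms are disjoint and the polygon is simple. The origin is an interior point. It lies on the line of the second room edge and strictly to the left of the other three.

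**The chains.** Let $\delta>0$ be sufficiently small in terms of $k$, $m$ and $L$. Take the circle of radius $\delta^2$ that touches side $j$ at its midpoint from outside. For integers $-1\le t\le m$, let $\ell_{j,t}$ be the line of side $j$ rotated clockwise by the angle $t\delta$ about the center of this circle.

Replace the remaining part of side $j$ by a chain $q_{j,1},\dots,q_{j,m+1}$ whose $t$-th edge lies on $\ell_{j,t}$. It starts on the line $\eta=1$ of corner $j-1$ and ends on the line $\xi=-1$ of corner $j$. All its vertices are reflex, and it lies weakly to the right of each of $\ell_{j,1},\dots,\ell_{j,m}$.

By symmetry, there is one constant $\kappa>0$ such that, within distance $O(\delta)$ of corner $j$, the left half-planes of $\ell_{j,t}$ and $\ell_{j+1,t'}$ are
$$\eta\ge-\kappa\delta t+O(\delta^2)\qquad\text{and}\qquad\xi\le-\kappa\delta t'+O(\delta^2).\tag{4}$$
Put $d_j=1$ for $1\le j<k$ and $d_k=2$. Translate the second edge of room $j$ in the $\eta$-direction so that its left half-plane becomes
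$$\xi-\eta\ge\kappa\delta\,(d_j-\tfrac12).\tag{5}$$
The result is a simple polygon with $n=k(m+4)$ vertices, of which $r=k(m+2)$ are reflex.

**Lemma 15.** *For $1\le t\le m$, the greedy step from $q_{j,t}$ ends at $q_{j+1,t^*}$, where $t^*=\max(1,\,t-d_j+1)$.*

*Proof.* A guard that reaches beyond $q_{j+1,t^*}$ lies in the left half-planes of $\ell_{j,t}$ and $\ell_{j+1,t^*}$, and in (5). The inner normals of these three half-planes tend to $(0,1)$, $(-1,0)$ and $(1,-1)$, which positively span the plane. So the guard is within $O(\delta)$ of the corner. Then (4) and (5) give $t-t^*\ge d_j$, which is false.

Conversely, let $t'=t-d_j$ and
$$g=\bigl(-\kappa\delta(t'+\tfrac18),\,-\kappa\delta(t-\tfrac18)\bigr).$$
By (4) and (5), the point $g\in P$ is strictly to the left of every edge between $q_{j,t}$ and $q_{j+1,t^*}$.

Apart from its endpoint, the segment $gq_{j,t}$ is strictly to the left of $\ell_{j,t}$. The chain of side $j$ and its two adjacent room edges lie weakly to the right of this line, and the rest of the boundary stays at a distance bounded away from zero. So $g$ sees $q_{j,t}$.

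If $t^*\ge2$, the same argument with $\ell_{j+1,t'}$ shows that $g$ sees $q_{j+1,t^*}$. If $t^*=1$, the segment $gq_{j+1,1}$ tends to the segment from $(0,0)$ to $(0,1)$, and it meets the boundary only at $q_{j+1,1}$. By Lemma 5, $g$ sees the whole chain. ∎

*Proof of Theorem 2(b).* By Lemma 15, $k$ greedy steps from $q_{j,1}$ go exactly once around the boundary. So the optimum is at most $k$.

For $t\ge2$, the $k$ steps from $q_{j,t}$ end at $q_{j,t-1}$ and do not cover the boundary. By Section 4, one step more than the optimum always covers it. Hence the optimum is exactly $k$, and $q_{j,t}$ is optimal only for $t=1$.

The sequence starting at $q_{1,m}$ therefore first becomes optimal at $q_{1,1}$, after $k(m-1)$ steps. ∎
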